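\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Ample Frobenius-trace kernels without extremal contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
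\keywords{Frobenius traces, Fano varieties, rational curves, cone theorem.}
\subjclass[2020]{14G17, 14J45, 14E30}

\begin{abstract}
Carvajal-Rojas and Patakfalvi proved that a smooth projective variety of dimension at most three with ample Frobenius-trace kernel is Fano of Picard rank $1$. For threefolds, the earlier proofs rest on Koll\'ar's theorem on extremal contractions. We give a short proof, valid in every positive characteristic, in which nothing is contracted or classified. The only computation with Frobenius is that of a determinant.
\end{abstract}

\maketitle

\section{Introduction}

A single determinant can control the Picard rank. To explain this, let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$, with absolute Frobenius $F\colon X\to X$. Its \emph{Frobenius-trace kernel} is
\[
\sE_X\coloneqq\ker\bigl(\tau_X\colon F_*\omega_X^{1-p}\to\sO_X\bigr)\cong(F_*\sO_X/\sO_X)^\vee .
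\]
By Kunz's theorem \cite{Kunz}, the sheaf $F_*\sO_X/\sO_X$ detects smoothness, just as $\Omega^1_X$ does. By Mori's theorem \cite{Mori79}, the dual of $\Omega^1_X$ is ample only on projective space. This analogy led Carvajal-Rojas and Patakfalvi to study the ampleness of $\sE_X$, and to the following result \cite{CRP}.

\begin{mainthm}[Theorem~\ref{thm.Main}]
If $1\leq\dim X\leq 3$ and $\sE_X$ is ample, then $X$ is Fano and $\rho(X)=1$.
\end{mainthm}

For threefolds, their proof goes through Koll\'ar's list of extremal contractions \cite{Kollar91}. The entries are excluded using explicit decompositions of $F_*\sO$ on blowups, the classification of wild conic bundles on Fano threefolds \cite{MoriSaito}, and an argument of Mori--Mukai \cite{MoriMukai}. Cheng and \"Ozavc{\i} \cite[\S2]{CO} have since given a more direct argument. They pass from $F$ to all of its iterates, and then use formal functions to rule out all nontrivial contractions at once (see, however, Remark~\ref{rem.Iterates}). To conclude that $\rho(X)=1$, they still need Koll\'ar's theorem that extremal rays of smooth threefolds can be contracted in positive characteristic. This theorem is the deepest ingredient of both proofs.

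\begin{question}
Can the Main Theorem be proved without extremal contractions?
\end{question}

We show that it can. Comparing the degree of $\sE_X$ with its rank shows that every rational curve has anticanonical degree at least $3$, provided that $\dim X\geq2$. An extremal rational curve therefore moves with one point fixed, and it sweeps out a subvariety all of whose curves lie on the same ray. On a threefold with several extremal rays, we obtain pairwise disjoint surfaces whose sum is ample. But ample divisors are connected.

Thus, from Mori theory we need only the cone theorem and the deformation estimate used in its proof. Both are already prerequisites of \cite{Kollar91}. The three approaches compare as follows.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
 & Frobenius & Beyond the cone theorem\\ \hline
\cite{CRP} & $F_*\sO$ on blowups, relative traces & contractions and their classification\\ \hline
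\cite{CO} & $\det\sE_X$, all iterates, formal functions & existence of contractions\\ \hline
This note & $\det\sE_X$ & connectedness of ample divisors\\ \hline
\end{tabular}
\end{center}

Let us say where the ideas come from. The degree bound for smooth rational curves is due to Mallory \cite{Mallory}, who applies it to threefolds after quoting $\rho(X)=1$ from \cite{CRP}. Its derivation from the degree and rank of $\sE_X$ is in \cite[\S1]{CO}, where it is combined with the classification of del Pezzo surfaces to settle dimension $2$. The same derivation applies to singular rational curves. Over $\mathbb{C}$, Proposition~\ref{prop.PicardRank} is a special case of a theorem of Wi\'sniewski \cite{Wisniewski}. Lemma~\ref{lem.Sweeping} is a weak form of a standard argument going back to Mori, Ionescu, and Wi\'sniewski \cite{Mori79,Ionescu,Wisniewski}. Disjointness of the divisors attached to distinct rays is also exploited in \cite{MoriMukai} and \cite[\S5.3]{CRP}. What we add is the observation that the degree bound already implies the whole Main Theorem, together with a short deduction that works in all characteristics.

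\subsection*{Outline}
Section~\ref{sec.Generalities} lists the textbook results we quote. Section~\ref{sec.Fano} treats Fano varieties without rational curves of degree $1$ or $2$. In Section~\ref{sec.Main}, we compute the determinant and prove the Main Theorem. No result of \cite{CRP}, \cite{CO}, \cite{Mallory}, or \cite{Wisniewski} is assumed.

\begin{convention}
Varieties, curves, and surfaces are integral and defined over an algebraically closed field of characteristic $p>0$. A \emph{rational curve} is a possibly singular curve with normalization $\bP^1$. For a smooth projective variety $X$, we write $N_1(X)$ for the space of real $1$-cycles modulo numerical equivalence, $\rho(X)$ for its dimension, and $\NE(X)$ for the closed cone spanned by the classes $[C]$ of curves. A ray $R\subset\NE(X)$ is \emph{extremal} if $a,b\in\NE(X)$ and $a+b\in R$ imply $a,b\in R$.
\end{convention}

\section{Generalities on Rational Curves and Ampleness}\label{sec.Generalities}

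Everything in this section holds in arbitrary characteristic.

\begin{theorem}[Mori]\label{thm.Mori}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item[(a)] Let $f\colon\bP^1\to X$ be a morphism and $x\coloneqq f(0)$. The scheme $\Hom(\bP^1,X;0\mapsto x)$ of morphisms sending $0$ to $x$ has dimension at least $\deg f^*\omega_X^{-1}$ at $f$.
\item[(b)] If $X$ is Fano, then $\NE(X)$ is the sum of finitely many extremal rays, each spanned by the class of a rational curve.
\end{enumerate}
\end{theorem}

For (a), see \cite[Proposition 3]{Mori79} or \cite[II, Theorem 1.7]{Kollar96}. For (b), see \cite[Theorem 1.2]{Mori82} or \cite[Theorem 1.24]{KM}.

We also use the following standard facts. A divisor on a smooth projective variety $X$ is ample if it is positive on $\NE(X)\smallsetminus\{0\}$; this is Kleiman's criterion \cite[Theorem 1.18]{KM}. If $\dim X\geq2$, an effective ample divisor has connected support \cite[III, Corollary 7.9]{Hartshorne77}. Ampleness of locally free sheaves passes to determinants, quotients, and finite pullbacks \cite{Hartshorne66}.

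\section{Fano Varieties without Lines or Conics}\label{sec.Fano}

We start by deforming an extremal rational curve with one point fixed.

\begin{lemma}\label{lem.Sweeping}
Let $X$ be a smooth projective variety and $C\subset X$ be a rational curve spanning an extremal ray $R$. If $-K_X\cdot C\geq3$, then $C$ is contained in a closed subvariety $Z\subset X$ of dimension at least $2$ such that $[\Gamma]\in R$ for every curve $\Gamma\subset Z$.
\end{lemma}

\begin{proof}
Let $f\colon\bP^1\to C\subset X$ be the normalization and $x\coloneqq f(0)$. By Theorem~\ref{thm.Mori}(a), $f$ lies on an irreducible component $M$ of $\Hom(\bP^1,X;0\mapsto x)_{\mathrm{red}}$ with $\dim M\geq3$. Since $M$ is connected, $h_*[\bP^1]=[C]$ for all $h\in M$. Let $Z$ be the closure of the image of the evaluation map $\ev\colon\bP^1\times M\to X$. It is irreducible and contains $C$. If $Z=C$, then every $h\in M$ is birational onto $C$, so $h=f\circ\sigma$ with $\sigma\in\operatorname{Aut}\bP^1$ and $\sigma(0)\in f^{-1}(x)$. Such $\sigma$ form a family of dimension $2$, contradicting $\dim M\geq 3$. Hence $r\coloneqq\dim Z\geq2$.

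The image of $\ev$ contains a dense open subset $U\subset Z$. \emph{Suppose first that $\Gamma$ meets $U$.} Then some curve in $\bP^1\times M$ dominates $\Gamma$. If its projection to $M$ is a point $h$, then $\Gamma=h(\bP^1)$ and so $[\Gamma]\in R$. Otherwise, let $T$ be the smooth projective model of that projection. Resolving the induced rational map $\bP^1\times T\dashrightarrow X$ by blowing up points, we get a morphism $g\colon S\to X$ with $\Gamma\subset g(S)$.

The space $N_1(S)$ is spanned by the strict transform of $\{0\}\times T$ and the components of the fibers of $S\to T$. The former is mapped to the point $x$. Each fiber pushes forward to the class $[C]$, so each of its components pushes forward into $R$ by extremality. Therefore, $g_*N_1(S)=\bR[C]$. As $\Gamma$ is the image of a curve on $S$, we get $[\Gamma]\in\bR[C]\cap\NE(X)=R$.

\emph{Now let $\Gamma\subset Z$ be arbitrary}, and fix a very ample divisor $H$ on $X$. Cutting $Z$ with $r-1$ general members of $|H|$ gives a $1$-cycle whose components all meet $U$. Thus $H^{r-1}\cdot Z\in R$ by the previous case. Choose $m>0$ such that $\sI_\Gamma(mH)$ is globally generated, where $\sI_\Gamma\subset\sO_X$ is the ideal sheaf of $\Gamma$. Cutting $Z$ with $r-1$ general sections of this sheaf gives an effective $1$-cycle that has $\Gamma$ as a component. Its class is $m^{r-1}H^{r-1}\cdot Z\in R$, so $[\Gamma]\in R$ by extremality.
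\end{proof}

\begin{proposition}\label{prop.PicardRank}
Let $X$ be a smooth Fano variety of dimension $2$ or $3$. If $-K_X\cdot C\geq3$ for every rational curve $C\subset X$, then $\rho(X)=1$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.Mori}(b), $\NE(X)=R_1+\cdots+R_n$, where the $R_i$ are distinct extremal rays spanned by rational curves $C_i$. Let $Z_i\supset C_i$ be given by Lemma~\ref{lem.Sweeping}. We must show that $n=1$, so assume $n\geq2$.

For $i\neq j$, no curve lies in both $Z_i$ and $Z_j$. In particular, no $Z_i$ equals $X$, so $X$ is a threefold and the $Z_i$ are prime divisors. Two divisors on a smooth threefold that meet have a curve in common. Hence the $Z_i$ are pairwise disjoint, and $Z_i\cdot C_j=0$ for $i\neq j$. On the other hand, $Z_i\cdot(-K_X)^2>0$ and $(-K_X)^2\in\NE(X)$, which forces $Z_i\cdot C_i>0$. Thus $Z_1+\cdots+Z_n$ is positive on every $C_i$, and it is ample by Kleiman's criterion. This is impossible, as its support is disconnected.
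\end{proof}

\section{On the Determinant of Frobenius Trace Kernels}\label{sec.Main}

As in \cite{CRP}, we allow any one iterate of Frobenius.

\begin{setup}\label{setup.Main}
Fix a smooth projective variety $X$ of dimension $d\geq1$ and an integer $e\geq1$, and put $q\coloneqq p^e$. The sheaf $F^e_*\sO_X$ is locally free of rank $q^d$, and duality for the finite morphism $F^e$ identifies its dual with $F^e_*\omega_X^{1-q}$. The trace $\tau^e$ is dual to the locally split inclusion $\sO_X\to F^e_*\sO_X$. We thus have an exact sequence
\[
0\to\sE_e\to F^e_*\omega_X^{1-q}\xrightarrow{\tau^e}\sO_X\to0,
\]
where $\sE_e$ is locally free of rank $q^d-1$ and $\sE_1=\sE_X$.
\end{setup}

The following formula is well known. Its numerical version is usually obtained from Grothendieck--Riemann--Roch, as in \cite[\S1]{CO}. We give a direct proof.

\begin{lemma}\label{lem.Determinant}
In Setup~\ref{setup.Main}, we have $(\det\sE_e)^{2}\cong\omega_X^{-(q^d-q^{d-1})}$.
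\end{lemma}

\begin{proof}
For a local unit $u$ of $\sO_X$, let $\mu_u$ be the automorphism $F^e_*s\mapsto F^e_*(us)$ of $F^e_*\sO_X$. Its $q$-th power is the scalar $u$. Hence $(\det\mu_u)^q=u^{q^d}$, and so $\det\mu_u=u^{q^{d-1}}$ because $X$ is reduced. If $\sL$ is an invertible sheaf with transition functions $u_{ij}$, then $F^e_*\sL$ is glued from local copies of $F^e_*\sO_X$ by the maps $\mu_{u_{ij}}$. Therefore,
\[
\det F^e_*\sL\cong(\det F^e_*\sO_X)\otimes\sL^{q^{d-1}}.
\]
Now take $\sL=\omega_X^{1-q}$ and use that $\det\sE_e\cong\det F^e_*\omega_X^{1-q}\cong(\det F^e_*\sO_X)^{-1}$.
\end{proof}

\begin{theorem}\label{thm.Main}
In Setup~\ref{setup.Main}, suppose that $d\leq3$ and that $\sE_e$ is ample. Then $X$ is Fano and $\rho(X)=1$.
\end{theorem}

\begin{proof}
Since $\det\sE_e$ is ample, $X$ is Fano by Lemma~\ref{lem.Determinant}. Curves have Picard rank $1$, so we may assume $d\geq2$. Let $f\colon\bP^1\to C\subset X$ be the normalization of a rational curve. Then $f^*\sE_e$ is ample, so it is a direct sum of $q^d-1$ invertible sheaves of positive degree. By Lemma~\ref{lem.Determinant},
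\[
(q^d-q^{d-1})(-K_X\cdot C)=2\deg f^*\sE_e\geq2(q^d-1)>2(q^d-q^{d-1}).
\]
Hence $-K_X\cdot C\geq3$, and Proposition~\ref{prop.PicardRank} gives $\rho(X)=1$.
\end{proof}

\subsection{Further remarks}
We close with two comments on the scope of the argument.

\begin{remark}[Other dimensions]
It is classical that $\bP^d$ is the only smooth Fano variety of Picard rank $1$ when $d\leq2$. So Theorem~\ref{thm.Main} also gives $X\cong\bP^d$ in these dimensions, as in \cite{CRP}. For $d\geq4$, the bound $-K_X\cdot C\geq3$ still holds, but it no longer determines the Picard rank: it is satisfied by $\bP^2\times\bP^2$.
\end{remark}

\begin{remark}[Iterates of Frobenius]\label{rem.Iterates}
Our proof works with a single value of $e$. The argument in \cite[\S2]{CO} uses that $\sE_e$ is ample for all $e$ once $\sE_1$ is ample. In \cite[Lemma 1.1]{CO}, this is deduced from the assertion that pushforward along a finite surjection preserves antiampleness in any characteristic. In that generality, the assertion fails for Frobenius. Indeed, if $\sL$ is an invertible sheaf of degree $-1$ on a smooth projective curve of genus $g\geq2$, then $\chi(F_*\sL)=\chi(\sL)$ gives
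\[
\deg F_*\sL=(p-1)(g-1)-1\geq0.
\]
Such a curve is not Fano, so this is not a counterexample to their lemma, but that step seems to need a further argument. Nothing in this note depends on it.
\end{remark}

\end{document}
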